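\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ob}{\overline{\Omega}}

\title{Ergodic Mean Field Games of Controls with State Constraints:\\ General Hamiltonians on Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an ergodic mean field game of controls with state constraints, agents driven by Brownian noise must stay in a bounded domain, and their long-run cost depends on the joint law of states and controls. For monotone couplings, we show that the associated system is well-posed on every bounded Lipschitz domain, for differentiable convex Hamiltonians of any power growth $q\in(1,\infty)$, with no prescribed form at infinity. For existence, monotonicity can be replaced by a weaker coercivity condition. The key step is a sharp estimate: the fraction of agents within distance $\delta$ of the boundary is $O(\delta^{q'+1})$, where $q'=q/(q-1)$.
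\end{abstract}

\section{Introduction}

Mean field games (MFGs), which go back to Lasry and Lions \cite{LL07} and to Huang, Malham\'e and Caines \cite{HMC}, describe Nash equilibria in a large population by coupling a Hamilton-Jacobi equation to a Fokker-Planck equation. When an agent's cost is affected by what the others do as well as by where they are, one speaks of a mean field game of controls (MFGC); see \cite{CL,GPV,Kob}. The joint law $\mu$ of states and controls is then a further unknown.

If the agents are subject to nondegenerate noise and may not leave a bounded domain $\Omega$, their controls must be singular at the boundary. The theory for a single agent, with Hamiltonian $|p|^q$ in a smooth domain, is due to Lasry and Lions \cite{LL89}. The value function blows up at the boundary if $q\le2$ and is bounded if $q>2$. Discounted problems with more general Hamiltonians are treated in \cite{AT}. For $|p|^q$ with $q>2$, Nikitin \cite{Nik} recently proved the gradient asymptotics conjectured in \cite{LL89}, and deduced that the optimal feedback is admissible on every $C^2$ domain.

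Ergodic games with such constraints, coupled through the states only, were studied for $q\le 2$ by Sardarli \cite{Sar} and by Porretta and Ricciardi \cite{PR}. The work closest to ours is that of Graber and Rosengartner \cite{GR} on games of controls. They obtain existence and uniqueness when $\partial\Omega$ is $C^2$, the coupling is monotone and weak-$*$ continuous, and
\[
H(p,\mu)=f_1(\mu)|p+f_2(\mu)|^q+G(p,\mu),\qquad 1<q\le2 .
\]
Here $G$ is sublinear in $p$, and further conditions are imposed on $G$ and on the boundary asymptotics of $D_pH$. The proofs in \cite{GR,PR} rest on boundary expansions of the value function and of its first two derivatives.

The aim of this paper is to remove these restrictions. Theorems \ref{Thm: Existence} and \ref{Thm: Uniqueness} contain \cite[Theorems 6.1 and 6.2]{GR} and extend them as follows.
\begin{enumerate}
\item Every exponent $q\in(1,\infty)$ is allowed.
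\item The Hamiltonian may depend on $x$ in a Lipschitz way. As a function of $p$ it need only be convex, differentiable, and comparable to $|p|^q$ at infinity.
\item The domain need only be Lipschitz, so boxes and all bounded convex domains are covered.
\item Existence holds without monotonicity, under a coercivity condition which monotonicity implies and which cannot be omitted.
\item The data need only be continuous for the Wasserstein distance of order $q'$. This admits couplings through the mean effort $\int|\alpha|^{q'}d\mu$, as well as local couplings.
\end{enumerate}
In the same generality we show that the equilibrium feedback is optimal and keeps the agents off the boundary. For bounded running costs, this also extends the ergodic verification theorem of \cite{Nik}.

Boundary expansions are not available in this setting, and the pointwise estimates on the density in \cite{PR} are false at corners (Remark \ref{Rem: Sharp}). We replace them with an integral estimate on the mass near the boundary, Theorem \ref{Thm: Decay}, which is the main new ingredient. Several of the tools used to reach it are borrowed. The description of an ergodic problem by stationary measures is classical; see \cite{Gom}, \cite{BKT,IMT} for state constraints, and \cite{DLT} for a linear programming approach to MFGs. Moving a solution inward is a device of Soner \cite{Son}; related arguments appear in \cite{Sav} for Lipschitz domains and in \cite{BKT} for dilations. Our coercivity condition abstracts the comparison with a fixed control used in \cite{GR,Kob}.

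The rest of the introduction sets out the notation, the system, the assumptions and some examples. Section \ref{Sec: Measures} concerns stationary measures. Sections \ref{Sec: HJ} and \ref{Sec: FP} treat the Hamilton-Jacobi and Fokker-Planck equations for a fixed $\mu$. Section \ref{Sec: Estimates} gives the boundary behavior of the value function, its control interpretation, and the bound on $\mu$. The main theorems are stated and proved in Section \ref{Sec: MFG}.

\subsection{Notation \& Preliminaries}

Throughout, $q\in(1,\infty)$ and $q'=q/(q-1)$, so that $(q'-1)(q-1)=1$ and $(q'-1)q=q'$. The set $\Omega\subset\R^n$ is bounded, open and connected, and near each boundary point it is the region above a Lipschitz graph. We put
\[
d(x)=\operatorname{dist}(x,\R^n\setminus\Omega),\qquad \Gamma_\delta=\{x\in\Ob: d(x)\le\delta\}.
\]
The distance to a Lipschitz graph is comparable to the vertical distance. Hence there are $\kappa,\delta_0\in(0,1)$, a finite open cover $(U_i)$ of $\Ob$, and unit vectors $e_i$ such that, for $0\le t\le\delta_0$,
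\begin{align}
d(x+te_i)&\ge\kappa\,(d(x)+t) &&\text{if } x\in U_i\cap\Ob, \label{Eq: Inward}\\
\operatorname{dist}(y-te_i,\Omega)&\ge\kappa t &&\text{if } y\in U_i\cap\partial\Omega. \label{Eq: Outward}
\end{align}
We fix nonnegative $\chi_i\in C_c^\infty(U_i)$ with $\sum_i\chi_i=1$ near $\Ob$, and decrease $\delta_0$ so that $\delta_0<\operatorname{dist}(\operatorname{supp}\chi_i,\partial U_i)$ for all $i$. We also fix cutoffs $\zeta_\delta\in C_c^\infty(\Omega;[0,1])$ that vanish on $\Gamma_{\delta/2}$, equal $1$ on $\Omega\setminus\Gamma_\delta$, and satisfy $|D^j\zeta_\delta|\le C\delta^{-j}$ for $j=1,2$.

\begin{definition}
Let $\cP_{q'}$ be the set of probability measures $\nu$ on $\Ob\times\R^n$ for which $\Lambda(\nu)=(\int|\alpha|^{q'}d\nu(x,\alpha))^{1/q'}$ is finite. We write $\nu_k\to\nu$ for convergence in the Wasserstein distance of order $q'$, that is, narrow convergence together with $\Lambda(\nu_k)\to\Lambda(\nu)$. We call $\nu\in\cP_{q'}$ \emph{stationary} if
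\begin{equation}\label{Eq: Stationary}
\int\big(\Delta\phi(x)+\alpha\cdot D\phi(x)\big)\,d\nu(x,\alpha)=0\qquad\text{for all }\phi\in C^\infty(\R^n).
\end{equation}
The set of stationary measures is $\cS$, and $\cS_R=\{\nu\in\cS:\Lambda(\nu)\le R\}$. The first marginal of $\nu$ is $m_\nu$.
\end{definition}

The set $\cS$ is closed and convex. It is not empty: if $0\le\eta\in C_c^\infty(\Omega)$, $k\ge q'$ is an integer and $\int\eta^k=1$, then
\begin{equation}\label{Eq: Reference}
(I,kD\eta/\eta)\#(\eta^k\,dx)\in\cS .
\end{equation}

We write $\cW(U)=\bigcap_{s<\infty}W^{2,s}_{loc}(U)\subset C^1(U)$, and $\cT$ for the class of functions that are $C^1$ and have bounded Laplacian in a neighborhood of $\Ob$. We use freely the Harnack inequality, the strong maximum principle and the interior $W^{2,s}$ estimates for the Laplacian with a bounded drift \cite[Theorems 8.20, 9.6, 9.11]{GT}. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n,q,\Omega$ and the constant $K$ of A\ref{A: Growth} below.

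\subsection{The System of PDE \& Its Interpretation}

We study the system
\begin{equation}\label{Eq: MFG}
\begin{cases}
-\Delta u+H(x,Du,\mu)+\rho=F(x,\mu) &\text{in }\Omega,\\
\Delta m+\nabla\cdot\big(mD_pH(x,Du,\mu)\big)=0 &\text{in }\Omega,\\
\mu=\big(I,-D_pH(\cdot,Du,\mu)\big)\#m,
\end{cases}
\end{equation}
with the state constraint condition of \cite[Section V]{LL89}:
\begin{equation}\label{Eq: SC}
\text{for every }\phi\in C^\infty(\R^n),\quad u-\phi\text{ attains its infimum over }\Omega\text{ at a point of }\Omega .
\end{equation}
A diffusion coefficient $\sigma>0$, as in \cite{GR}, is reduced to $1$ by a dilation of space.

\begin{definition}
A \emph{solution} is a quadruple $(u,\rho,m,\mu)\in\cW(\Omega)\times\R\times\cP(\Omega)\times\cS$ satisfying \eqref{Eq: MFG} and \eqref{Eq: SC}, where the first equation holds a.e.\ and the second holds in $\mathcal D'(\Omega)$.
\end{definition}

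For $q\le2$ this is equivalent to the notion in \cite{GR}, where $u\to\infty$ at the boundary (Remark \ref{Rem: Comparison}). A solution describes a population in which each agent controls $dX_t=\alpha_t\,dt+\sqrt2\,dB_t$, must remain in the domain, and minimizes the long-run average of $L(X_t,\alpha_t,\mu)+F(X_t,\mu)$, where
\[
L(x,\alpha,\mu)=\sup_p\{-\alpha\cdot p-H(x,p,\mu)\}.
\]
Lemma \ref{Lem: Control} makes this precise. The cost of the stationary behavior $\nu$ against the population $\mu$ is
\[
J(\nu,\mu)=\int\big(L(x,\alpha,\mu)+F(x,\mu)\big)\,d\nu(x,\alpha).
\]

\subsection{Assumptions}

The data are functions $H:\Ob\times\R^n\times\cS\to\R$ and $F:\Ob\times\cS\to\R$.

\begin{assumption}\label{A: Growth}
$H$ is convex and differentiable in $p$, and $F$ is Borel in $x$. For each $R$ there is $K=K(R)\ge1$ such that, for all $\mu\in\cS_R$, we have $|F(\cdot,\mu)|\le K$ and
\begin{equation}\label{Eq: Growth}
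\begin{gathered}
K^{-1}|p|^q-K\le H(x,p,\mu)\le K(1+|p|^q),\\
|H(x,p,\mu)-H(y,p,\mu)|\le K|x-y|(1+|p|^q).
\end{gathered}
\end{equation}
\end{assumption}

\begin{assumption}\label{A: Continuity}
If $\mu_k\to\mu$ in $\cS$, then $H(\cdot,\cdot,\mu_k)\to H(\cdot,\cdot,\mu)$ pointwise and $F(\cdot,\mu_k)\to F(\cdot,\mu)$ weakly-$*$ in $L^\infty(\Omega)$.
\end{assumption}

No restriction is placed on the growth of $K(R)$. For existence we use the following coercivity condition.

\begin{assumption}\label{A: Coercivity}
There are $\nu_0\in\cS$ and $R_0>\Lambda(\nu_0)$ such that $J(\nu_0,\mu)\le J(\mu,\mu)$ for every $\mu\in\cS$ with $\Lambda(\mu)=R_0$.
\end{assumption}

For uniqueness we use Lasry-Lions monotonicity of the total cost. Given A\ref{A: Growth}, it implies A\ref{A: Coercivity} (Lemma \ref{Lem: Coercive}).

\begin{assumption}\label{A: Monotone}
$J(\mu_1,\mu_1)+J(\mu_2,\mu_2)\ge J(\mu_1,\mu_2)+J(\mu_2,\mu_1)$ for all $\mu_1,\mu_2\in\cS$.
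\end{assumption}

\subsection{Properties of the Lagrangian and Hamiltonian}\label{Sec: Properties}

Fix $\mu$ and drop it from the notation. Convexity and \eqref{Eq: Growth} give
\begin{gather}
|H(x,p)-H(x,\tilde p)|\le C(1+|p|+|\tilde p|)^{q-1}|p-\tilde p|,\label{Eq: Lip}\\
c|\alpha|^{q'}-K\le L(x,\alpha)\le C|\alpha|^{q'}+K,\label{Eq: L}\\
L(x,\alpha)+\alpha\cdot p+H(x,p)\ge0,\quad\text{with equality if and only if }\alpha=-D_pH(x,p).\label{Eq: Fenchel}
\end{gather}
Suppose that $H_k\to H$ pointwise, and that all these functions are as in A\ref{A: Growth} with the same $K$. By equicontinuity the convergence is locally uniform. If $(x_k,p_k)\to(x,p)$, every limit point of the bounded sequence $D_pH_k(x_k,p_k)$ is then a subgradient of $H(x,\cdot)$ at $p$, and so equals $D_pH(x,p)$. Thus $D_pH$ is continuous, and $D_pH_k\to D_pH$ locally uniformly.

\subsection{Motivating Examples}

\begin{example}
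Assume A\ref{A: Growth} and A\ref{A: Continuity}. If $K$ can be chosen independently of $R$, then A\ref{A: Coercivity} follows from \eqref{Eq: L}. This covers $(A(x,\mu)p\cdot p)^{q/2}+b(x,\mu)\cdot p$ with uniformly elliptic, bounded and Lipschitz coefficients. It also covers $\sum_i|p_i|^q$, and $|p|^q+|p|^s$ with $1<s<q$.
\end{example}

\begin{example}
Let $H=\gamma(\mu)|p+\varphi(\mu)|^q+V(\mu)$, where $\gamma>0$ and the maps $\gamma,1/\gamma,\varphi,V$ are continuous and bounded on each $\cS_R$. Then $L=c_q\gamma^{1-q'}|\alpha|^{q'}+\varphi\cdot\alpha-V$. Linear test functions in \eqref{Eq: Stationary} show that $\int\alpha\,d\nu=0$ on $\cS$. So, whatever $\varphi$ and $V$ are, A\ref{A: Coercivity} holds if $\gamma$ and $F$ are bounded, and A\ref{A: Monotone} holds if $F$ is monotone and $\gamma$ is a nonincreasing function of $\Lambda(\mu)$. Note that a nonconstant function of $\Lambda(\mu)$ is never weak-$*$ continuous on $\cP_{q'}$.
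\end{example}

\begin{example}
Let $F=0$ and $L=|\alpha-\int k(x,y)\tilde\alpha\,d\mu(y,\tilde\alpha)|^{q'}$, with $k$ Lipschitz and $\theta=\sup|k|<1/2$. For $k\ge0$ the agents imitate each other. Then A\ref{A: Growth}--A\ref{A: Coercivity} hold, because $J(\mu,\mu)\ge((1-\theta)\Lambda(\mu))^{q'}$ and $J(\nu_0,\mu)\le(\Lambda(\nu_0)+\theta\Lambda(\mu))^{q'}$.
\end{example}

\begin{example}
Let $H$ be as in A\ref{A: Growth} and independent of $\mu$, and let $F(x,\mu)=f(x,m_\mu(x))$ with $f$ continuous on $\Ob\times[0,\infty)$. Suppose that $f$ is bounded, or that $q'>n$ and $f$ is bounded below. Then A\ref{A: Growth} and A\ref{A: Continuity} follow from Lemma \ref{Lem: Density}. Assumption A\ref{A: Coercivity} holds with $\nu_0$ given by \eqref{Eq: Reference}, since $\int(f(x,m_\mu)-\inf f)(m_\mu-m_{\nu_0})\,dx$ is bounded below independently of $\mu$.
\end{example}

\section{Stationary Measures \& the Fixed-Point Relation}\label{Sec: Measures}

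We first show that a stationary measure has a density and cannot put much mass near the boundary.

\begin{lemma}\label{Lem: Density}
Let $\nu\in\cS$.
\begin{enumerate}
\item[1)] We have $m_\nu\in L^1(\Omega)$, and \eqref{Eq: Stationary} holds for every $\phi\in\cT$.
\item[2)] If $\nu_k\to\nu$ in $\cS$, then $m_{\nu_k}\to m_\nu$ in $L^1(\Omega)$.
\item[3)] If $q'>n$, then $\|m_\nu\|_\infty$ is bounded on each $\cS_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the fundamental solution of $\Delta$, and define the vector measure $\omega(A)=\int_{A\times\R^n}\alpha\,d\nu$. Its total variation is at most $\Lambda(\nu)$, and \eqref{Eq: Stationary} reads $\Delta m_\nu=\nabla\cdot\omega$ in $\R^n$. Both measures have compact support, so $m_\nu=\sum_j\partial_j\mathcal N*\omega_j$.

1) Since $D\mathcal N\in L^1_{loc}$, we get $m_\nu\in L^1$. The mollifications of $\phi\in\cT$ converge in $C^1(\Ob)$, and their Laplacians converge boundedly and a.e. We may therefore pass to the limit in \eqref{Eq: Stationary}.

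2) For $|h|\le1$ and a fixed large ball $B$,
\[
\|m_\nu(\cdot+h)-m_\nu\|_{L^1(\R^n)}\le C\Lambda(\nu)\|D\mathcal N(\cdot+h)-D\mathcal N\|_{L^1(B)}.
\]
So $(m_{\nu_k})$ is precompact in $L^1$, and its only possible limit is $m_\nu$.

3) If $m_\nu\in L^s$, the inequalities of Jensen and H\"older give $\|\omega\|_t\le\Lambda(\nu)\|m_\nu\|_s^{1/q}$, where $\frac1t=\frac1{q'}+\frac1{qs}$. Fix $0<\theta<\frac1n-\frac1{q'}$ and let $\frac1{s^*}=\max(0,\frac1s-\theta)$. Then $\frac1t-\frac1{s^*}<\frac1n$, so Young's inequality yields $\|m_\nu\|_{s^*}\le C\|\omega\|_t$. Starting from $s=1$, we reach $s^*=\infty$ in finitely many steps.
\end{proof}

Since $d$ is not smooth, we use the following Hopf-type barriers in place of its powers.

\begin{lemma}\label{Lem: Barrier}
For each $A\ge1$ there is $c_A\in(0,1]$ with the following property. For every $\delta\in(0,\delta_0]$ there is $\psi_\delta\in C^2(\R^n;[0,1])$ such that $|D\psi_\delta|\le1/\delta$, $\psi_\delta\ge c_A$ on $\Gamma_\delta$, $\psi_\delta=0$ on $\{d\ge4\delta\}$, and
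\[
\Delta\psi_\delta\ge A\delta^{-1}|D\psi_\delta|+\delta^{-2}\psi_\delta\qquad\text{on }\Ob.
\]
\end{lemma}

\begin{proof}
Let $s(z)=(16-|z|^2)_+$ and $g=s^k$ with $k\ge3$. For $|z|\ge\kappa$,
\[
\Delta g\ge\big(4k(k-1)\kappa^2-32nk\big)s^{k-2},\qquad |Dg|\le128k\,s^{k-2},\qquad g\le256\,s^{k-2}.
\]
Fix $k$ so large that $\Delta g\ge A|Dg|+g$ for $|z|\ge\kappa$.

Let $(y_j)$ be a maximal $\delta$-separated subset of $\partial\Omega$. By \eqref{Eq: Outward} there are points $z_j$ with $|z_j-y_j|=\delta$ and $\operatorname{dist}(z_j,\Omega)\ge\kappa\delta$. Set
\[
\psi_\delta(x)=c_A\sum_jg\Big(\frac{x-z_j}\delta\Big),\qquad c_A=\frac{11^{-n}}{\max(\|g\|_\infty,\|Dg\|_\infty)} .
\]
Each term satisfies the differential inequality on $\Ob$ and vanishes where $d\ge4\delta$. At most $11^n$ terms are nonzero at any point, which gives the upper bounds. If $x\in\Gamma_\delta$, then $|x-z_j|\le3\delta$ for some $j$, and $g\ge1$ on $\{|z|\le3\}$.
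\end{proof}

The next estimate is of Hardy type. An analogous bound along controlled trajectories in $C^2$ domains appears in \cite{Nik}.

\begin{lemma}\label{Lem: Hardy}
For every $\nu\in\cS$ we have $\int_\Omega d^{-q'}m_\nu\,dx\le C(1+\Lambda(\nu)^{q'})$.
\end{lemma}

\begin{proof}
Use $\psi_\delta$, with $A=1$, in \eqref{Eq: Stationary}. For $\delta\le\delta_0$ this gives
\[
c_1\delta^{-2}m_\nu(\Gamma_\delta)\le\int\big(|\alpha|-\delta^{-1}\big)|D\psi_\delta|\,d\nu\le\delta^{-1}\int_{\{|\alpha|>1/\delta\}}|\alpha|\,d\nu .
\]
By Fubini's theorem,
\begin{align*}
\int d^{-q'}m_\nu&=q'\int_0^\infty\delta^{-q'-1}m_\nu(\Gamma_\delta)\,d\delta\\
&\le\delta_0^{-q'}+\frac{q'}{c_1}\int|\alpha|\int_{1/|\alpha|}^\infty\delta^{-q'}d\delta\,d\nu
=\delta_0^{-q'}+\frac q{c_1}\Lambda(\nu)^{q'}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{Lem: Graph}
Suppose that $a_k,a$ are continuous in $\Omega$, that $a_k\to a$ locally uniformly in $\Omega$, and that the probability measures $(I,a_k)\#m_k$ converge narrowly to some $\nu\in\cS$. Then $\nu=(I,a)\#m_\nu$.
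\end{lemma}

\begin{proof}
Passing to the limit gives $\int\zeta_\delta(x)\min(1,|\alpha-a(x)|)\,d\nu=0$ for each $\delta$. Moreover $m_\nu(\partial\Omega)=0$ by Lemma \ref{Lem: Density}.
\end{proof}

\section{The Hamilton-Jacobi Equation}\label{Sec: HJ}

From here until Section \ref{Sec: Bound} we assume A\ref{A: Growth}, fix $\mu$, and omit it from $H,L,F$ and $J$. An \emph{interior solution} is a pair $(u,\rho)\in\cW(\Omega)\times\R$ such that
\begin{equation}\label{Eq: HJ}
-\Delta u+H(x,Du)+\rho=F\qquad\text{a.e.\ in }\Omega,
\end{equation}
with no boundary condition. Its \emph{feedback} is the continuous field $a=-D_pH(\cdot,Du)$.

\subsection{Gradient Estimate}

For $H=|p|^q$ the following bound goes back to \cite{LL89}. We derive it by rescaling, in the manner of \cite{PQS}.

\begin{theorem}\label{Thm: Gradient}
Let $B=B(x_0,r)$ with $r\le r_*$. Let $H$ be convex in $p$ and satisfy \eqref{Eq: Growth} for $x,y\in B$. If $u\in\cW(B)\cap C^1(\overline B)$ and $|-\Delta u+H(x,Du)|\le M$ a.e.\ in $B$, then $|Du(x_0)|\le Cr^{1-q'}$, where $C=C(n,q,K,M,r_*)$.
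\end{theorem}

\begin{proof}
Otherwise there are $B_k,H_k,u_k$ as in the statement for which
\[
N_k=\max_{x\in \overline{B}_k}\ \operatorname{dist}(x,\partial B_k)\,|Du_k(x)|^{q-1}\to\infty .
\]
Let $x_k$ be a maximum point, $P_k=|Du_k(x_k)|$ and $\lambda_k=P_k^{1-q}$. The radii are bounded, so $P_k\to\infty$ and $\lambda_k\to0$. On $\{|y|<N_k\}$ define
\[
v_k(y)=\frac{u_k(x_k+\lambda_ky)-u_k(x_k)}{\lambda_kP_k}.
\]
Then $|Dv_k(0)|=1$ and $|Dv_k(y)|^{q-1}\le(1-|y|/N_k)^{-1}$. With $G_k(p)=P_k^{-q}H_k(x_k,P_kp)$,
\[
|\Delta v_k-G_k(Dv_k)|\le MP_k^{-q}+K\lambda_k|y|\big(P_k^{-q}+|Dv_k|^q\big).
\]
The $G_k$ are convex and locally uniformly bounded. Along a subsequence they converge locally uniformly to a convex $G\ge K^{-1}|p|^q$, and $v_k\to v$ in $C^1_{loc}(\R^n)$ by interior estimates. Thus
\[
\Delta v=G(Dv)\ \text{ in }\R^n,\qquad |Dv|\le1=|Dv(0)|.
\]
As $G$ is locally Lipschitz, $v\in W^{3,s}_{loc}$ for all $s<\infty$. Put $e=Dv(0)$ and $w=e\cdot Dv$. Then $|\Delta w|\le C|Dw|$ a.e.\ and $w\le1=w(0)$, so $w\equiv1$ by the strong maximum principle. Hence $Dv\equiv e$, and $0=\Delta v=G(e)>0$, a contradiction.
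\end{proof}

By this theorem and \eqref{Eq: Lip}, every interior solution satisfies
\begin{equation}\label{Eq: Interior}
|Du|\le Cd^{1-q'},\qquad|\Delta u|\le Cd^{-q'},\qquad|a|\le C/d .
\end{equation}
Here and in the next subsection, $C$ also depends on a bound for $|\rho|$.

\subsection{Inward Translations \& Duality}

Given an interior solution and $\delta\le\delta_0$, set $w_i=u(\cdot+\delta e_i)$ and
\[
u^\delta=\sum_i\chi_iw_i,\qquad Y=\sum_iw_iD\chi_i,\qquad Z=\sum_iw_i\Delta\chi_i .
\]
By \eqref{Eq: Inward} these functions are $C^1$ near $\Ob$, and $u^\delta\in\cT$. Since $\nabla\cdot Y=\sum_iDw_i\cdot D\chi_i+Z$, we have
\begin{equation}\label{Eq: Translate}
Du^\delta=\sum_i\chi_iDw_i+Y,\qquad\Delta u^\delta=\sum_i\chi_i\Delta w_i+2\nabla\cdot Y-Z .
\end{equation}

\begin{lemma}\label{Lem: Translate}
In $\Omega$ we have
\[
|Y|+|Z|\le C\delta(d+\delta)^{1-q'},\qquad|Du^\delta|\le C(d+\delta)^{1-q'},\qquad|\Delta u^\delta|\le C(d+\delta)^{-q'}.
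\]
\end{lemma}

\begin{proof}
Let $x\in\Omega\cap\operatorname{supp}\chi_i\cap\operatorname{supp}\chi_j$. Join $x+\delta e_i$ to $x+\delta e_j$ by the two segments through $x+\delta e_i+\delta e_j$. Two applications of \eqref{Eq: Inward} show that $d\ge\kappa^2(d(x)+\delta)$ on this path. By \eqref{Eq: Interior},
\[
|w_i(x)-w_j(x)|\le C\delta(d(x)+\delta)^{1-q'}.
\]
Since $\sum_iD\chi_i=0$ and $\sum_i\Delta\chi_i=0$, the first bound follows. The other two follow from it, together with \eqref{Eq: Inward}, \eqref{Eq: Interior} and \eqref{Eq: Translate}.
\end{proof}

\begin{lemma}\label{Lem: Duality}
Let $(u,\rho)$ be an interior solution with feedback $a$, and let $\nu\in\cS$. Then $J(\nu)\ge\rho$, with equality if and only if $\nu=(I,a)\#m_\nu$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem: Density}, $\int(\Delta u^\delta+\alpha\cdot Du^\delta)\,d\nu=0$. By Lemma \ref{Lem: Translate} and Young's inequality, the integrand is dominated by $C(d^{-q'}+|\alpha|^{q'})$, which is $\nu$-integrable by Lemma \ref{Lem: Hardy}. As $\delta\to0$ we have $Du^\delta\to Du$ pointwise, and $\Delta u^\delta\to\Delta u$ in $L^1_{loc}(\Omega)$, hence a.e.\ along a sequence. Therefore $\int(\Delta u+\alpha\cdot Du)\,d\nu=0$. Inserting \eqref{Eq: HJ} gives
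\[
J(\nu)-\rho=\int\big(L(x,\alpha)+\alpha\cdot Du+H(x,Du)\big)\,d\nu,
\]
and we conclude by \eqref{Eq: Fenchel}.
\end{proof}

\subsection{Construction of a Solution}

\begin{theorem}\label{Thm: Construction}
There are an interior solution $(u,\rho)$, with feedback $a$, and a probability density $m$ on $\Omega$ such that
\[
\nu^*=(I,a)\#m\in\cS,\qquad|\rho|+\Lambda(\nu^*)\le C .
\]
Moreover, there are interior solutions $(v_k,\rho_k)$ with $v_k\in\cT$ and $\rho_k\to\rho$.
\end{theorem}

\begin{proof}
We replace the constraint by a penalty on a torus. Extend $H$ in $x$ by Whitney's operator \cite[Chapter VI, \S2]{Ste}. This operator forms locally finite convex combinations of values on $\Ob$, with weights independent of the function, and it is bounded on Lipschitz functions. Using a cutoff in $x$, interpolate between this extension near $\Ob$ and $|p|^q$ far away, and then periodize. We obtain a Hamiltonian $H$ on a flat torus $\T\supset\Ob$ that is convex and differentiable in $p$ and satisfies \eqref{Eq: Growth} with $C$ in place of $K$. Let $F_k=F$ in $\Omega$ and $F_k=k$ in $\T\setminus\Omega$.

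\emph{Step 1: the linear problem.} Fix $s>n$ and a bounded field $b$ on $\T$. By the strong maximum principle,
\begin{equation}\label{Eq: Sign}
\text{if $w\in W^{2,s}(\T)$ and $-\Delta w+b\cdot Dw$ has one sign a.e., then $w$ is constant.}
\end{equation}
Consider the map $(w,\lambda)\mapsto-\Delta w+b\cdot Dw+\lambda$ from $\{w\in W^{2,s}(\T):\int w=0\}\times\R$ to $L^s(\T)$. It is a compact perturbation of an isomorphism and is injective by \eqref{Eq: Sign}, so it is an isomorphism. The second component of its inverse is a bounded functional on $L^s$. This functional is nonnegative by \eqref{Eq: Sign} and sends $1$ to $1$. It is therefore given by a probability density $m^b$, and $\int(-\Delta w+b\cdot Dw)m^b=0$ for all $w\in W^{2,s}(\T)$.

\emph{Step 2: the penalized problem.} For $t\in[0,1]$ let $H_t=tH+(1-t)|p|^q$, and consider
\[
-\Delta v+H_t(x,Dv)+\lambda=tF_k\ \text{ on }\T,\qquad v\in W^{2,s}(\T),\quad\textstyle\int v=0 .
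\]
Any solution has bounded Laplacian and so lies in $\cW(\T)$. The set of $t$ for which a solution exists contains $0$. It is open by Step 1 and the implicit function theorem. To see that it is closed, write $H_t(x,Dv)=H_t(x,0)+b\cdot Dv$ with $b$ bounded. Then \eqref{Eq: Sign} gives $|\lambda|\le\|tF_k-H_t(\cdot,0)\|_\infty$. Theorem \ref{Thm: Gradient} now bounds $Dv$, and hence $v$ in $W^{2,s}$, uniformly in $t$, so we can pass to limits. Let $(v_k,\rho_k)$ be a solution for $t=1$.

\emph{Step 3: the limit.} Let $a_k=-D_pH(\cdot,Dv_k)$ and $m_k=m^{-a_k}$. Testing with $w=v_k$, and using \eqref{Eq: Fenchel} and \eqref{Eq: L}, we find
\[
\rho_k=\int_\T\big(L(x,a_k)+F_k\big)m_k\ge c\int_\T|a_k|^{q'}m_k+k\,m_k(\T\setminus\Omega)-C .
\]
On the other hand, $(v_k,\rho_k)$ is an interior solution, so Lemma \ref{Lem: Duality} applied to the measure \eqref{Eq: Reference} gives $\rho_k\le C$. Thus $|\rho_k|\le C$, $\int|a_k|^{q'}m_k\le C$ and $m_k(\T\setminus\Omega)\le C/k$.

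Along a subsequence, $\rho_k\to\rho$, and $(I,a_k)\#m_k$ converges narrowly to a measure $\nu^*$ carried by $\Ob\times\R^n$, with $\Lambda(\nu^*)\le C$. Since $q'>1$, the identities $\int(\Delta\phi+a_k\cdot D\phi)m_k=0$, $\phi\in C^\infty(\T)$, pass to the limit. Hence $\nu^*\in\cS$. Fix $x_0\in\Omega$. By \eqref{Eq: Interior} and interior estimates, a further subsequence of $v_k-v_k(x_0)$ converges in $C^1_{loc}(\Omega)$ to some $u$, and $(u,\rho)$ is an interior solution. Lemma \ref{Lem: Graph} gives $\nu^*=(I,a)\#m$ with $m=m_{\nu^*}$.
\end{proof}

\section{Fokker-Planck Equation}\label{Sec: FP}

Let $u,\rho,a,m,\nu^*$ be given by Theorem \ref{Thm: Construction}, and put $\cL=\Delta+a\cdot D$. By \eqref{Eq: Stationary}, $m$ solves
\begin{equation}\label{Eq: FP}
\Delta m-\nabla\cdot(am)=0\qquad\text{in }\mathcal D'(\Omega).
\end{equation}
Because $a$ is locally bounded and $\Omega$ is connected, every probability measure on $\Omega$ solving \eqref{Eq: FP} has a continuous, strictly positive density that lies in $W^{1,s}_{loc}(\Omega)$ for all $s<\infty$ \cite[Chapter 1]{BKRS}.

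Lemma \ref{Lem: Hardy} gives $m(\Gamma_\delta)=o(\delta^{q'})$. Optimality improves this by a full power of $\delta$.

\begin{theorem}\label{Thm: Decay}
For all $\delta>0$ we have $m(\Gamma_\delta)\le C\delta^{q'+1}$. Consequently, $\nu^*(\{|\alpha|>t\})\le Ct^{-q'-1}$ for all $t>0$.
\end{theorem}

\begin{proof}
The second claim follows from the first because $|a|\le C/d$. For the first, we may assume $\delta\le\delta_0$.

\emph{Step 1: a bound on $Dm$.} Cover $\Omega$, with bounded overlap, by balls $B_j=B(x_j,r_j)$ with $r_j=d(x_j)/10$. On $8B_j$ we have $|a|\le C/r_j$. The Caccioppoli and Harnack inequalities for \eqref{Eq: FP} therefore give
\[
\int_{B_j}|Dm|\le Cr_j^{n-1}\sup_{2B_j}m\le Cr_j^{-1}\int_{B_j}m .
\]
Multiplying by $r_j^{1-q'}$, summing, and using Lemma \ref{Lem: Hardy}, we get
\begin{equation}\label{Eq: Weighted}
\int_\Omega\big(d^{-q'}m+d^{1-q'}|Dm|\big)\,dx\le C .
\end{equation}
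In particular $m/d$ and $|Dm|$ are integrable, so $\zeta_\varepsilon m\to m$ in $W^{1,1}(\Omega)$. Thus the extension of $m$ by zero satisfies $\|m\|_{W^{1,1}(\R^n)}\le C$.

\emph{Step 2: testing with $u^\delta$.} For $\phi\in\cT$ define
\[
\cE(\phi)=\int_\Omega\big(-\Delta\phi+H(x,D\phi)+\rho-F\big)m\,dx .
\]
By \eqref{Eq: Fenchel} and Lemmas \ref{Lem: Density} and \ref{Lem: Duality},
\begin{equation}\label{Eq: Positive}
\cE(\phi)\ge-\int(\cL\phi)\,m+\rho-J(\nu^*)=0 .
\end{equation}
We claim that $\cE(u^\delta)\le C\delta$. Using \eqref{Eq: Lip} and Lemma \ref{Lem: Translate}, and then convexity and \eqref{Eq: Growth}, we have
\[
H(x,Du^\delta)\le H\Big(x,\sum_i\chi_iDw_i\Big)+\frac{C|Y|}{d+\delta}\le\sum_i\chi_iH(x+\delta e_i,Dw_i)+C\delta d^{-q'}.
\]
Combine this with \eqref{Eq: Translate} and with equation \eqref{Eq: HJ} at the points $x+\delta e_i$. Almost everywhere in $\Omega$,
\[
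-\Delta u^\delta+H(x,Du^\delta)+\rho-F\le\sum_i\chi_i\big(F(x+\delta e_i)-F(x)\big)-2\nabla\cdot Y+C\delta d^{-q'}.
\]
We integrate the three terms on the right against $m$. Extending $F$ by zero, the first gives
\[
\sum_i\int_{\R^n}F(y)\big[(\chi_im)(y-\delta e_i)-(\chi_im)(y)\big]dy\le K\delta\sum_i\|D(\chi_im)\|_{L^1}\le C\delta .
\]
The second gives $2\int Y\cdot Dm\le C\delta\int d^{1-q'}|Dm|$. By \eqref{Eq: Weighted}, this and the third are at most $C\delta$, which proves the claim.

\emph{Step 3: adding a barrier.} Let $\phi=u^\delta+\delta^{2-q'}\psi_\delta$. Whatever the constant $A$ in Lemma \ref{Lem: Barrier}, both $|Du^\delta|$ and $|D\phi|$ are at most $C\delta^{1-q'}$. So \eqref{Eq: Lip} gives
\[
H(x,D\phi)\le H(x,Du^\delta)+C_*\delta^{-1}\delta^{2-q'}|D\psi_\delta|,
\]
with $C_*\ge1$ independent of $A$ and $\delta$. Take $A=C_*$. Then \eqref{Eq: Positive} and Step 2 yield
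\[
0\le\cE(\phi)\le\cE(u^\delta)-\delta^{2-q'}\int\big(\Delta\psi_\delta-A\delta^{-1}|D\psi_\delta|\big)m\le C\delta-c_A\delta^{-q'}m(\Gamma_\delta).\qedhere
\]
\end{proof}

This decay lets us integrate by parts without boundary terms. Fix $\beta$ with $\max(0,q'-2)<\beta<q'-1$. We call $v\in\cW(\Omega)$ \emph{moderate} if $d^{\beta+1}|Dv|$ is bounded. Integrating along the directions $e_i$ shows that $d^\beta|v|$ is then bounded too. By \eqref{Eq: Interior}, all interior solutions are moderate.

\begin{lemma}\label{Lem: Liouville}
Let $v\in\cW(\Omega)$.
\begin{enumerate}
\item[1)] If $v$ and $\cL v$ are bounded, then $\int(\cL v)\,m=0$.
\item[2)] If $v$ is moderate and $\cL v\ge0$ a.e.\ in $\Omega$, then $v$ is constant.
\item[3)] If $v$ is moderate, $0<r<\max d$, and $\cL v\ge0$ a.e.\ in $\{0<d<r\}$, then $v\le\max_{\{d=r\}}v$ in $\{0<d<r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
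By \eqref{Eq: FP} and density, $\int\cL(\zeta_\delta v)\,m=0$. For moderate $v$, Theorem \ref{Thm: Decay} gives
\begin{equation}\label{Eq: Parts}
\Big|\int\zeta_\delta(\cL v)\,m\Big|=\Big|\int\big(v\,\cL\zeta_\delta+2D\zeta_\delta\cdot Dv\big)m\Big|\le C_v\,\delta^{-\beta-2}m(\Gamma_\delta)\to0\quad\text{as }\delta\to0 .
\end{equation}

1) Since $|a|\le C/d$, interior estimates rescaled to $B(x,d(x)/2)$ show that $d|Dv|$ is bounded. So $v$ is moderate and \eqref{Eq: Parts} applies.

2) Let $\Phi(t)=\log(1+e^t)$. Then $\Phi(v)$ is moderate and $\cL\Phi(v)\ge\Phi''(v)|Dv|^2$. By \eqref{Eq: Parts} and Fatou's lemma, $\int\Phi''(v)|Dv|^2m=0$. As $m>0$, we get $Dv=0$.

3) Let $M>\max_{\{d=r\}}v$. Choose a smooth, convex, Lipschitz $\Phi$ that vanishes on $(-\infty,M]$ and is positive on $(M,\infty)$. Put $z=\Phi(v)$ in $\{0<d<r\}$ and $z=0$ elsewhere in $\Omega$. Then $z$ vanishes near $\{d=r\}$, so it is moderate and $\cL z\ge0$ in $\Omega$. By 2), $z\equiv0$.
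\end{proof}

\begin{theorem}\label{Thm: FP}
The density $m$ is the only probability measure on $\Omega$ that solves \eqref{Eq: FP}. Moreover, $\nu^*$ is the only minimizer of $J$ on $\cS$, and $J(\nu^*)=\rho$.
\end{theorem}

\begin{proof}
Let $\tilde m$ be another probability solution and set $h=\tilde m/m$. The fields $\xi=Dm-am$ and $\tilde\xi=D\tilde m-a\tilde m=h\xi+mDh$ are divergence free. For $w=me^{-h}$ we have $Dw-aw=(1+h)e^{-h}\xi-e^{-h}\tilde\xi$, and hence
\[
\nabla\cdot(Dw-aw)=e^{-h}Dh\cdot(\tilde\xi-h\xi)=w|Dh|^2 .
\]
Testing with $\zeta_\delta$ and using $w\le m$, we obtain
\[
\int\zeta_\delta\,w|Dh|^2=\int w\,\cL\zeta_\delta\le C\delta^{-2}m(\Gamma_\delta)\le C\delta^{q'-1}\to0 .
\]
So $h$ is constant and $\tilde m=m$. By Lemma \ref{Lem: Duality}, $\min_\cS J=J(\nu^*)=\rho$, and any minimizer $\nu$ equals $(I,a)\#m_\nu$. Then $m_\nu$ solves \eqref{Eq: FP}, so $\nu=\nu^*$.
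\end{proof}

\begin{remark}\label{Rem: Sharp}
The exponent in Theorem \ref{Thm: Decay} is optimal for every $q$. On an interval, with $H=|p|^q$ and $F=0$, we have $u''=|u'|^q+\rho$ and $\rho=J(\nu^*)>0$. The function $1/(|u'|^q+\rho)$ solves \eqref{Eq: FP}, so it is a multiple of $m$, and \eqref{Eq: Interior} gives $m\ge cd^{q'}$.

The pointwise bounds $cd^{q'}\le m\le Cd^{q'}$ of \cite{PR} can both fail on Lipschitz domains. For $H=|p|^2$ and $F=0$, the solution is $u=-\log\varphi_1$, $m=\varphi_1^2$, where $\varphi_1$ is the normalized first Dirichlet eigenfunction. On the bisector of a planar corner of opening $\vartheta$, this density is comparable to $d^{2\pi/\vartheta}$.
\end{remark}

\section{A Priori Estimates}\label{Sec: Estimates}

\subsection{Boundary Behavior \& Uniqueness of the Value Function}

We keep the notation of Section \ref{Sec: FP}. By convexity of $H$ and \eqref{Eq: HJ}, every $v\in\cW(\Omega)$ satisfies
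\begin{equation}\label{Eq: Linearize}
\cL(v-u)\ge\Delta v-H(x,Dv)-\rho+F\qquad\text{a.e.\ in }\Omega .
\end{equation}

\begin{lemma}\label{Lem: Boundary}
The function $u$ satisfies \eqref{Eq: SC}. If it is normalized by $\min_\Omega u=0$, then
\begin{equation}\label{Eq: Rates}
\begin{cases}
c\,d^{2-q'}-C\le u\le Cd^{2-q'}, & 1<q<2,\\
c\,|\log d|-C\le u\le C(1+|\log d|), & q=2,\\
\|u\|_{C^{0,2-q'}(\Ob)}\le C, & q>2 .
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Fix $\phi\in C^\infty(\R^n)$. Take $\delta$ so small that $4\delta<\min(\delta_0,\max d)$ and $|D\phi|\le\delta^{1-q'}$ on $\Ob$. Define
\[
\Psi=\psi_\delta+\tfrac12c_A\psi_{4\delta},\qquad v=\phi+\delta^{2-q'}\Psi .
\]
Then $|Dv|\le3\delta^{1-q'}$. By \eqref{Eq: Lip} we can fix $A$, independent of $\phi$ and $\delta$, such that
\[
H(x,Dv)\le H(x,D\phi)+\frac A{4\delta}\,\delta^{2-q'}|D\Psi| .
\]
On $\Gamma_{4\delta}$, Lemma \ref{Lem: Barrier} gives $\Delta\Psi\ge\frac A{4\delta}|D\Psi|+\frac{c_A^2}{32\delta^2}$. So by \eqref{Eq: Linearize}, for $\delta$ small depending on $\phi$,
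\[
\cL(v-u)\ge\tfrac1{32}c_A^2\delta^{-q'}-C_\phi\ge0\qquad\text{in }\{0<d<4\delta\}.
\]
Now $\Psi\le c_A/2$ on $\{d=4\delta\}$, while $\Psi\ge c_A$ on $\Gamma_\delta$. Part 3) of Lemma \ref{Lem: Liouville} therefore yields
\begin{equation}\label{Eq: Gain}
u-\phi\ge\min_{\{d=4\delta\}}(u-\phi)+\tfrac12c_A\delta^{2-q'}\qquad\text{in }\Omega\cap\Gamma_\delta .
\end{equation}
Hence $u-\phi$ attains its infimum on the compact set $\{d\ge\delta\}$, which proves \eqref{Eq: SC}.

Take $\phi=0$ in \eqref{Eq: Gain}. The choice $\delta=d(x)$ gives the lower bound for $q<2$. Iterating over the scales $\delta=4^jd(x)$ gives it for $q=2$. The upper bounds on $u$ follow by integrating \eqref{Eq: Interior} along the directions $e_i$ and using that $\Omega$ is connected.

Finally, let $q>2$, and let $x,y\in\Omega$ be so close that $t=2|x-y|/\kappa\le\delta_0$. Choose $i$ with $x\in\operatorname{supp}\chi_i$. Integrate \eqref{Eq: Interior} along the polygonal path through $x$, $x+te_i$, $y+te_i$, $y$. By \eqref{Eq: Inward}, this gives $|u(x)-u(y)|\le Ct^{2-q'}$.
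\end{proof}

\begin{theorem}\label{Thm: HJ}
If $(\tilde u,\tilde\rho)$ is an interior solution satisfying \eqref{Eq: SC}, then $\tilde\rho=\rho$ and $\tilde u-u$ is constant.
\end{theorem}

\begin{proof}
By \eqref{Eq: Linearize}, $\cL(\tilde u-u)\ge\tilde\rho-\rho$. If $\tilde\rho\ge\rho$, both conclusions follow from part 2) of Lemma \ref{Lem: Liouville}. It remains to exclude $\tilde\rho<\rho$. Since $F$ is only measurable, we use Aleksandrov's contact set argument.

Suppose $\tilde\rho<\rho$, and fix a pair $(v_k,\rho_k)$ from Theorem \ref{Thm: Construction} with $\rho_k>\tilde\rho$. Choose $\varepsilon>0$ such that
\[
H(x,p)-H(x,Dv_k(x))\le\rho_k-\tilde\rho\qquad\text{whenever }x\in\Ob,\ |p-Dv_k(x)|\le2\varepsilon .
\]
Take $\phi_j\in C^\infty(\R^n)$ converging to $v_k$ in $C^1(\Ob)\cap W^{2,n}(\Omega)$, with $|D\phi_j-Dv_k|\le\varepsilon$. Let $w=\tilde u-\phi_j$ and
\[
\Sigma=\{x\in\Omega:\ |Dw(x)|\le\varepsilon,\ \ w(y)\ge w(x)+Dw(x)\cdot(y-x)\text{ for all }y\in\Omega\}.
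\]
Condition \eqref{Eq: SC}, applied with the functions $\phi_j+p\cdot x$, shows that $Dw(\Sigma)\supset B(0,\varepsilon)$. The function $w$ is twice differentiable a.e. At almost every point of $\Sigma$ we have $D^2w\ge0$ and
\[
\Delta w=H(x,D\tilde u)-H(x,Dv_k)+\tilde\rho-\rho_k+\Delta(v_k-\phi_j)\le\Delta(v_k-\phi_j).
\]
The area formula holds for continuous maps in $W^{1,s}_{loc}$ with $s>n$ \cite{MM}. Applying it to $Dw$, we get
\[
|B(0,\varepsilon)|\le\int_\Sigma\det D^2w\le n^{-n}\int_\Omega|\Delta(v_k-\phi_j)|^n .
\]
The right side tends to $0$ as $j\to\infty$, a contradiction.
\end{proof}

\subsection{Stochastic Interpretation}

A control starting from $x\in\Omega$ is a progressively measurable, locally integrable process $\alpha$ on a filtered probability space carrying a Brownian motion $B$. It is \emph{admissible} if, almost surely, $X_t=x+\int_0^t\alpha_s\,ds+\sqrt2B_t$ lies in $\Ob$ for all $t$. Write
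\[
J_T(\alpha)=\frac1T\,E\int_0^T\big(L(X_t,\alpha_t)+F(X_t)\big)\,dt .
\]

\begin{lemma}\label{Lem: Control}
Let $x\in\Omega$. Every admissible control satisfies $\liminf_{T\to\infty}J_T(\alpha)\ge\rho$. The solution of $dX_t=a(X_t)dt+\sqrt2\,dB_t$, $X_0=x$, almost surely never reaches $\partial\Omega$, and $J_T(a(X))\to\rho$. The law $m$ is invariant for this diffusion.
\end{lemma}

\begin{proof}
Let $\alpha$ be admissible and fix $T$. By \eqref{Eq: L} we may assume $E\int_0^T|\alpha_t|\,dt<\infty$. Define the measures $\lambda(A)=E\int_0^T1_A(X_t)\,dt$ and $\omega(A)=E\int_0^T\alpha_t1_A(X_t)\,dt$. It\^o's formula gives $\Delta\lambda=\nabla\cdot\omega+\operatorname{Law}(X_T)-\operatorname{Law}(X_0)$ in $\R^n$. As in Lemma \ref{Lem: Density}, it follows that $\lambda\in L^1$, and that the expectation form of It\^o's formula extends to functions in $\cT$. For the functions $v_k$ of Theorem \ref{Thm: Construction}, \eqref{Eq: Fenchel} then gives
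\[
Ev_k(X_T)-v_k(x)=E\int_0^T\big(\Delta v_k(X_t)+\alpha_t\cdot Dv_k(X_t)\big)dt\ge T\big(\rho_k-J_T(\alpha)\big).
\]
Since $v_k$ is bounded, the first claim follows by letting $T\to\infty$ and then $k\to\infty$.

Exhaust $\Omega$ by an increasing sequence of smooth domains $D_j\subset\subset\Omega$. As $a$ is locally bounded, the feedback equation has a weak solution, unique in law, up to $\tau=\lim\tau_j$, where $\tau_j$ is the exit time from $D_j$. Up to each $\tau_j$, It\^o's formula holds for functions in $W^{2,s}(D_j)$ with $s$ large \cite[Section 2.10]{Kry}. Let $f\in C_b(\Omega)$ and $\theta>0$. Then $E_x\int_0^{\tau_j}e^{-\theta t}f(X_t)\,dt$ is the solution of $\theta v-\cL v=f$ in $D_j$ with zero boundary values. By interior estimates, the bounded function
\[
v(x)=E_x\int_0^\tau e^{-\theta t}f(X_t)\,dt
\]
belongs to $\cW(\Omega)$ and solves the same equation in $\Omega$. Part 1) of Lemma \ref{Lem: Liouville} gives $\theta\int vm=\int fm$.

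For $f=1$ this says that $\int E_x[e^{-\theta\tau}]\,m(x)\,dx=0$. The integrand is continuous and $m>0$, so $\tau=\infty$ almost surely for every $x$. For general $f$, uniqueness of Laplace transforms gives $\int E_x[f(X_t)]\,m(x)\,dx=\int fm$, so $m$ is invariant.

Finally, $\cL u=\rho-L(x,a)-F$, so
\[
E\int_0^{T\wedge\tau_j}\big(L(X_t,a(X_t))+F(X_t)-\rho\big)dt=u(x)-Eu(X_{T\wedge\tau_j})\le u(x)-\min_\Omega u .
\]
By Fatou's lemma, $J_T(a(X))\le\rho+(u(x)-\min u)/T$.
\end{proof}

\subsection{The Bound on $\mu$}\label{Sec: Bound}

We now restore the dependence on $\mu$. By Theorem \ref{Thm: FP}, $J(\cdot,\mu)$ has a unique minimizer on $\cS$. We call it the best response and denote it by $\mathcal B(\mu)$.

\begin{lemma}\label{Lem: Equivalence}
Assume A\ref{A: Growth}. A measure $\mu\in\cS$ is the last component of a solution if and only if $\mathcal B(\mu)=\mu$. In that case $(u,\rho,m)$ is, up to a constant in $u$, the triple of Theorem \ref{Thm: Construction} for the data at $\mu$.
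\end{lemma}

\begin{proof}
For fixed $\mu$, Lemma \ref{Lem: Boundary} and Theorems \ref{Thm: HJ} and \ref{Thm: FP} show that this triple is the only one satisfying \eqref{Eq: SC} and the first two equations of \eqref{Eq: MFG}. The third equation then reads $\mu=\mathcal B(\mu)$.
\end{proof}

\begin{lemma}\label{Lem: Coercive}
Assume A\ref{A: Growth} and A\ref{A: Monotone}. Then A\ref{A: Coercivity} holds for any $\nu_0\in\cS$ and all large $R_0$.
\end{lemma}

\begin{proof}
By A\ref{A: Monotone} and \eqref{Eq: L},
\[
J(\mu,\mu)-J(\nu_0,\mu)\ge J(\mu,\nu_0)-J(\nu_0,\nu_0)\ge c\Lambda(\mu)^{q'}-C\big(1+\Lambda(\nu_0)^{q'}\big).
\]
The constants involve only $K(\Lambda(\nu_0))$, so they do not depend on $\mu$.
\end{proof}

\section{Existence and Uniqueness Results}\label{Sec: MFG}

\subsection{Existence of Solutions}

\begin{theorem}\label{Thm: Existence}
Let $q\in(1,\infty)$, let $\Omega$ be a bounded Lipschitz domain, and assume A\ref{A: Growth}--A\ref{A: Coercivity}. Then \eqref{Eq: MFG}--\eqref{Eq: SC} has a solution with $\Lambda(\mu)\le R_0$. Moreover, every solution has the following properties, with constants depending only on $n,q,\Omega$ and $K(\Lambda(\mu))$.
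\begin{enumerate}
\item[1)] $|Du|\le Cd^{1-q'}$, and $u-\min u$ satisfies \eqref{Eq: Rates}.
\item[2)] $m$ has a positive continuous density in $\Omega$, and $m(\Gamma_\delta)\le C\delta^{q'+1}$ for all $\delta>0$.
\item[3)] The feedback $-D_pH(\cdot,Du,\mu)$ is optimal among all admissible controls, with long-run cost $\rho$. The diffusion it generates never reaches $\partial\Omega$ and has invariant law $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Properties 1)--3) follow from Lemma \ref{Lem: Equivalence}, together with \eqref{Eq: Interior}, Theorem \ref{Thm: Decay} and Lemmas \ref{Lem: Boundary} and \ref{Lem: Control}. It remains to find a fixed point of $\mathcal B$ in the convex set $\cS_{R_0}$.

\emph{Compactness.} By Theorem \ref{Thm: Decay}, $\mathcal B(\mu)(\{|\alpha|>t\})\le Ct^{-q'-1}$ uniformly for $\mu\in\cS_{R_0}$. So these measures are tight, and $|\alpha|^{q'}$ is uniformly integrable with respect to them. Hence the closure $\mathcal K$ of $\mathcal B(\cS_{R_0})$ is a compact subset of $\cS$.

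\emph{Continuity.} Let $\mu_k\to\mu$ in $\cS_{R_0}$. Let $(u_k,\rho_k)$ be given by Theorem \ref{Thm: Construction} for the data at $\mu_k$, normalized to vanish at a fixed point of $\Omega$. By \eqref{Eq: Interior} and compactness, every subsequence has a further subsequence along which $\rho_k\to\rho$, $u_k\to u$ in $C^1_{loc}(\Omega)$, and $\mathcal B(\mu_k)\to\nu\in\cS$.

By A\ref{A: Continuity} and Section \ref{Sec: Properties}, we may pass to the limit in \eqref{Eq: HJ} in the sense of distributions. So $(u,\rho)$ is an interior solution for the data at $\mu$, and the feedbacks converge locally uniformly to its feedback $a$. Lemma \ref{Lem: Graph} gives $\nu=(I,a)\#m_\nu$. By Lemma \ref{Lem: Duality}, $\nu$ minimizes $J(\cdot,\mu)$, so $\nu=\mathcal B(\mu)$. Thus $\mathcal B$ is continuous on $\cS_{R_0}$.

\emph{Fixed point.} For $\nu\in\cS$ define
\[
t(\nu)=\frac{R_0^{q'}-\Lambda(\nu_0)^{q'}}{\max(R_0,\Lambda(\nu))^{q'}-\Lambda(\nu_0)^{q'}}\in(0,1],\qquad\pi(\nu)=t(\nu)\,\nu+(1-t(\nu))\,\nu_0 .
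\]
Since $\Lambda^{q'}$ is affine, $\pi$ maps $\cS$ continuously into $\cS_{R_0}$, and $\Lambda(\pi(\nu))=R_0$ whenever $t(\nu)<1$.

The topology of $\cS$ is induced by a norm on the space of signed measures with finite moment of order $q'$, namely the bounded Lipschitz norm plus $|\int|\alpha|^{q'}d\nu|$. By Schauder's theorem, a continuous map from a nonempty convex subset of a normed space into a compact subset of itself has a fixed point \cite{GD}. This applies to $\pi\circ\mathcal B:\cS_{R_0}\to\pi(\mathcal K)$. We obtain
\[
\mu=t\,\mathcal B(\mu)+(1-t)\,\nu_0,\qquad t=t(\mathcal B(\mu)).
\]
Suppose $t<1$. Then $\Lambda(\mu)=R_0$. Also $\Lambda(\mathcal B(\mu))>R_0$, so $\mathcal B(\mu)\ne\nu_0$. Since the minimizer of $J(\cdot,\mu)$ is unique,
\[
J(\mu,\mu)-J(\nu_0,\mu)=t\big(J(\mathcal B(\mu),\mu)-J(\nu_0,\mu)\big)<0,
\]
which contradicts A\ref{A: Coercivity}. Hence $t=1$ and $\mu=\mathcal B(\mu)$.
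\end{proof}

\begin{remark}
Assumption A\ref{A: Coercivity} cannot be dropped. Suppose $0\in\Omega$, and take
\[
L=|\alpha|^{q'},\qquad F(x,\mu)=\varepsilon^{-q-q'}|x|^q,\qquad\text{where }\ \varepsilon=\frac1{N(1+\Lambda(\mu))},\quad N\ge1 .
\]
Then A\ref{A: Growth} and A\ref{A: Continuity} hold. Take the measure \eqref{Eq: Reference}, with $\eta$ supported in a ball about $0$ contained in $\Omega$. Its image $\nu_\varepsilon$ under $(x,\alpha)\mapsto(\varepsilon x,\alpha/\varepsilon)$ is stationary, and $J(\nu_\varepsilon,\mu)\le C'\varepsilon^{-q'}$ with $C'$ independent of $N$ and $\mu$. A solution would therefore satisfy $\int|x|^qd\mu\le C'\varepsilon^q$. Taking $\phi=|x|^2/2$ in \eqref{Eq: Stationary} would give
\[
n=-\int\alpha\cdot x\,d\mu\le(C')^{1/q}\varepsilon\Lambda(\mu)\le(C')^{1/q}/N .
\]
So there is no solution when $N$ is large.
\end{remark}

\subsection{Uniqueness of Solutions}

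The last step is the monotonicity argument of Lasry and Lions \cite{LL07}, written in terms of $J$.

\begin{theorem}\label{Thm: Uniqueness}
Let $q\in(1,\infty)$, let $\Omega$ be a bounded Lipschitz domain, and assume A\ref{A: Growth}, A\ref{A: Continuity} and A\ref{A: Monotone}. Then \eqref{Eq: MFG}--\eqref{Eq: SC} has exactly one solution, apart from an additive constant in $u$.
\end{theorem}

\begin{proof}
A solution exists by Lemma \ref{Lem: Coercive} and Theorem \ref{Thm: Existence}. Suppose that two solutions have $\mu_1\ne\mu_2$. By Lemma \ref{Lem: Equivalence}, each $\mu_i$ is the unique minimizer of $J(\cdot,\mu_i)$, so
\[
J(\mu_1,\mu_1)<J(\mu_2,\mu_1),\qquad J(\mu_2,\mu_2)<J(\mu_1,\mu_2).
\]
The sum of these inequalities contradicts A\ref{A: Monotone}. Hence $\mu_1=\mu_2$, and Lemma \ref{Lem: Equivalence} determines the other components.
\end{proof}

\begin{remark}\label{Rem: Comparison}
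The hypotheses of \cite{GR} imply those of Theorem \ref{Thm: Uniqueness}. Their assumptions A1, A2, A6 and A7 give our A\ref{A: Growth} and A\ref{A: Continuity} by Legendre duality, and their A1 and A5 give our A\ref{A: Monotone}.

The two notions of solution also agree for $q\le2$. Blow-up of $u$ implies \eqref{Eq: SC}, and the converse is \eqref{Eq: Rates}. In \cite{GR,PR} the Fokker-Planck equation is tested against all bounded $v$ for which $\cL v$ is bounded and continuous. This implies \eqref{Eq: FP}, and the converse is part 1) of Lemma \ref{Lem: Liouville}. Finally, the analysis for fixed $\mu$ never uses that $\mu$ is stationary. So a solution with $\mu\in\cP_{q'}$, as allowed in \cite{GR}, automatically has $\mu=\nu^*\in\cS$.
\end{remark}

\end{document}
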